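\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=420pt,totalheight=620pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,amscd,enumerate}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathbb T}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\Th}{\mathbf{Th}}
\newcommand{\LCC}{\mathbf{LCC}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\one}{\mathsf 1}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\rf}{\mathrm r}
\newcommand{\Ty}{\mathrm{Ty}}
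\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bG}{\boldsymbol\Gamma}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}

\begin{document}

\title{Models of $n$-dimensional type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every $1\le n\le\infty$, $n$-dimensional Martin-L\"of type
theory is the internal language of locally cartesian closed $(n,1)$-categories,
whether its computation rules are definitional or only propositional. We deduce
Hofmann's conservativity theorem in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

In~\cite{Garner}, Garner studied a variant $\ML_2$ of Martin-L\"of type theory
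in which equality reflection holds at identity types, and gave it a sound and
complete semantics in $2$-categories. His main theorem is an equivalence between
a category of theories over $\ML_2$ and a category of models. These models stay
close to the syntax: they carry a split fibration of types, their logical
structure is strictly stable under substitution, and their contexts must form a
tree. Moreover, the equivalence requires one to replace interpretations of
theories by pseudo-interpretations. The comparison with locally cartesian closed
$2$-categories was left open there, as were a three-dimensional form of the
equivalence and a semantics in higher dimensions.

Here we treat these questions together. Let $\ML_n$ be type theory with unit
types, dependent sums, dependent products, identity types and function
extensionality, in which equality reflection holds at the $(n-1)$-fold iterated
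identity types; truncation rules of this kind are studied in~\cite{AHW}. Thus
$\ML_1$ is extensional type theory, $\ML_2$ is Garner's theory, and $\ML_\infty$
has no reflection rule at all. Inverting the homotopy equivalences between the
contexts of a theory $S$ over $\ML_n$ gives an $(n,1)$-category $LS$. Our main
result, Theorem~\ref{main}, is that $L$ induces an equivalence of
$\infty$-categories
\begin{equation}\label{intro}
  \Th(\ML_n)[W^{-1}]\;\simeq\;\LCC_n \qquad (1\le n\le\infty).
\end{equation}
On the left are the theories and their strict interpretations, localised at
those which are surjective on types up to equivalence and on terms up to
propositional equality. On the right are all small locally cartesian closed
$(n,1)$-categories, with no splitting or other chosen structure. The equivalence
persists if reflection is weakened to a truncation axiom, if any of the
computation rules is weakened to a propositional equality, or if any of the
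$\eta$-rules for units, sums and products is added.

Earlier results concern the two ends of this range. For $n=1$, the
correspondence with locally cartesian closed categories is due to
Seely~\cite{Seely}, Hofmann~\cite{HofLCC} and Clairambault and Dybjer~\cite{CD}.
For $n=\infty$, with definitional computation rules and the $\eta$-rule for
products, \eqref{intro} was conjectured by Kapulkin and Lumsdaine~\cite{KL},
following~\cite{Kap}. The analogue without products was proved
in~\cite{KS,NU}. With products, Cherradi~\cite{Cherradi} proved it for
$\pi$-tribes, and Petrowitsch~\cite{Pet}, completing a sketch in~\cite{NU},
proved it for strict theories. Petrowitsch and Maruyama~\cite{Mar} also treat
univalent universes; both assume the $\eta$-rule and an unbounded supply of
inaccessible cardinals. To our knowledge, \eqref{intro} is new for every
$1<n<\infty$, and for $n=\infty$ it is new in the absence of the $\eta$-rule or
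of the definitional computation rules. Our proof needs no such supply of
inaccessibles. We do not treat further inductive types, or universes with strict
decoding equations.

The finite cases are not obtained by restricting the infinite one. Restriction
gives theories whose types happen to be truncated, whereas reflection imposes
new definitional equalities, and one must show that these do not destroy
homotopical information. This is the content of our second result,
Theorem~\ref{conservative}: for theories presented by constants and
propositional axioms, each of our calculi is conservative over every weaker one
of the same dimension. For reflection in dimension $1$ this is Hofmann's
theorem~\cite{HofCons}, in the form given by Kapulkin and Li~\cite{KLi}. In
dimension $\infty$ it says that the definitional $\beta$- and $\eta$-rules are
conservative over propositional computation rules, with no hypothesis on
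uniqueness of identity proofs. Bocquet~\cite{Boc1,Boc2} had reduced problems of
this type to acyclicity conditions, and Spadetto~\cite{Spa} had proved
conservativity for a restricted class of judgements.

The proof rests on a single construction. Given a theory $N$ and a locally
cartesian closed functor $\C\to LN$, we build a theory $M$ with $LM\simeq\C$,
together with a strict interpretation $M\to N$ inducing the given functor. We do
this by gluing $N$ to the presheaves on $\C$. The use of such a gluing goes back
to Lafont~\cite{Lafont}, and its homotopical form to Shulman~\cite{Shulman}; we
split it by the local universes method of Lumsdaine and Warren~\cite{LW}. The
closest earlier construction is that of~\cite[\S3]{Mar}, which also combines
strict and semantic types in a presheaf category, but realises functors out of a
prescribed theory and uses universes to do so. Two points make our version work.
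The presheaves on $\C$ can be presented so that the gluing functor is strictly
left exact, however weak the rules of $N$ are. And in this presentation every
$0$-truncated fibration is equivalent to a covering, which is what validates
reflection.

Section~\ref{syntax} describes the calculi, and Section~\ref{classifying}
studies the functor $L$. The gluing construction occupies
Section~\ref{structural}, which deals with contexts and substitution, and
Section~\ref{logical}, which deals with the type formers. In
Section~\ref{functorial} we deduce the two theorems and return to dimension two.
We use $\infty$-categories as in~\cite{HTT,Cisinski}; an $(n,1)$-category is one
whose mapping spaces are $(n-1)$-truncated.

\section{Intensional, extensional and $n$-dimensional type theory}\label{syntax}

\subsection{Intensional type theory}
As in~\cite{KL}, we identify a dependently typed theory with its category of
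contexts, which is a small contextual category~\cite{Cartmell}, and we read an
inference rule as an operation commuting with substitution. We write $\diamond$
for the empty context, $\Ty(\Gamma)$ for the set of types over $\Gamma$,
$\pi_A\colon\Gamma.A\to\Gamma$ for the dependent projection, and
$\Tm(\Gamma,A)$ for its set of sections. The extension of $\Gamma$ by a
telescope $\Delta$ is $\Gamma.\Delta$. Weakenings are left implicit, and
$a\approx b$ means that $\Id(a,b)$ has a term.

All our calculi have the formation, introduction and elimination rules
of~\cite[Table~1]{Garner}. Thus unit types, sums and identity types come with
\emph{introduction maps}
\[
 \star\colon\Gamma\to\Gamma.\one,\qquad
 i\colon\Gamma.A.B\to\Gamma.\Sigma(A,B),\qquad
 \rf\colon\Gamma.A\to\Gamma.A.A.\Id_A
\]
over $\Gamma$. If $\iota\colon\Gamma.\Delta\to\Gamma.\Delta'$ is one of these,
the elimination rule assigns to $C\in\Ty(\Gamma.\Delta')$ and
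$d\in\Tm(\Gamma.\Delta,\iota^*C)$ a term
$\mathrm E_d\in\Tm(\Gamma.\Delta',C)$. Products come with operations
\[
 \app\colon\Tm(\Gamma,\Pi(A,B))\to\Tm(\Gamma.A,B),\qquad
 \lambda\colon\Tm(\Gamma.A,B)\to\Tm(\Gamma,\Pi(A,B)),
\]
and we also write $s\cdot x$ for $\app(s)$. The computation rules compare
$\iota^*\mathrm E_d$ with $d$, and $\app(\lambda b)$ with $b$. We allow three
\emph{strengths} for each type former:
\begin{itemize}
\item it is \emph{weak} if an operation provides a term of the identity type
  between the two sides;
\item it is \emph{standard} if the two sides are equal;
\item it is \emph{strong} if it is standard and satisfies the $\eta$-rule, so
  that $\iota$ (respectively $\app$) is invertible. We exclude this option for
  identity types.
\end{itemize}

\subsection{Function extensionality and truncation}
Given $s,t:\Pi(A,B)$ and $\varepsilon:\Id(s,t)$, identity elimination gives a
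term $x:A\vdash\varepsilon\ast x:\Id(s\cdot x,t\cdot x)$, with
$\rf(s)\ast x\approx\rf(s\cdot x)$. \emph{Function extensionality} consists of
two operations. Both have the premisses $s,t:\Pi(A,B)$ and
$x:A\vdash p(x):\Id(s\cdot x,t\cdot x)$, and their conclusions are
\begin{equation}\label{funext}
 \ext(s,t,p):\Id(s,t),\qquad
 x:A\vdash\mathsf{extapp}(s,t,p,x):\Id\big(\ext(s,t,p)\ast x,\,p(x)\big).
\end{equation}

Say that every type has \emph{level} $0$, and that $\Id_A(a,b)$ has level $k+1$
if $A$ has level $k$. A type of level $k+1$ then also has level $k$. A type $A$
is \emph{discrete} if $\rf\colon\Gamma.A\to\Gamma.A.A.\Id_A$ is invertible; this
says that $p:\Id_A(a,b)$ entails $a=b$ and $p=\rf(a)$. For finite $n\ge1$ we
consider two ways of bounding the dimension:
\begin{itemize}
\item \emph{$n$-reflection}: every type of level $n-1$ is discrete;
\item the \emph{$n$-truncation axiom}: an operation assigns a term to each
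  $(n+1)$-fold iterated identity type.
\end{itemize}
The first implies the second. The $1$-truncation axiom is uniqueness of identity
proofs.

\subsection{$n$-dimensional type theory}
\begin{Defn}
Let $1\le n\le\infty$. A \emph{calculus of dimension $n$} consists of the four
type formers, each with a chosen strength; function extensionality; and, if $n$
is finite, either $n$-reflection or the $n$-truncation axiom. For such a
calculus $\T$, we write $\Th(\T)$ for the category of small contextual
categories equipped with its operations, called \emph{theories}, and of functors
preserving all the structure strictly, called \emph{interpretations}. We write
$\ML_n$ for the calculus with standard type formers and, if $n$ is finite,
$n$-reflection.
\end{Defn}

The category $\Th(\T)$ is essentially algebraic, and so locally presentable,
with limits computed on contexts and morphisms. Under $1$-reflection all choices
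of strength give the same theories. We call this the \emph{extensional case},
and regard its units, sums and products as strong.

Our $\ML_2$ has the same theories as Garner's. Indeed, $2$-reflection forces
$\mathsf{extapp}$ to be a reflexivity term, and turns it into his equation
$\ext(s,t,p)\ast x=p(x)$. His other equation
$\ext(s,s,[x]\,\rf(s\cdot x))=\rf(s)$ holds propositionally by the first
paragraph of the proof of Proposition~\ref{lcc} below, and so definitionally by
reflection.

A theory is \emph{free} if it is obtained from the initial theory by a possibly
transfinite sequence of steps, each adjoining a new type in a given context or a
new term of a given type. Thus a free theory may have arbitrary propositional
axioms, but has no additional definitional equations.

\section{The classifying $(n,1)$-category}\label{classifying}

From now on we fix a calculus $\T$ of dimension $n$, and write $\Th$ for
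$\Th(\T)$.

\subsection{Localising the category of contexts}
Let $S$ be a theory. A \emph{projection} is a map isomorphic to a composite of
dependent projections, and an \emph{equivalence} is a map invertible up to
propositional equality. We use the following two results.
\begin{enumerate}[(H1)]
\item The projections and equivalences make $S$ a category of fibrant objects in
the sense of~\cite{Brown}, in which $\Gamma.A.A.\Id_A$ is a path object for
$\pi_A$, and every projection which is an equivalence has a section.
See~\cite[\S3.2]{AKL} for standard identity types, and~\cite[\S6]{vdB} for weak
ones.
\item The $\infty$-categorical localisation $\gamma\colon S\to LS$ at the
equivalences has finite limits, and $\gamma$ preserves the terminal object and
pullbacks of projections. A functor from $S$ to a finitely complete
$\infty$-category which preserves these limits and inverts equivalences induces
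a left exact functor on $LS$. The slice $LS/\gamma\Gamma$ is the localisation of
the category of projections to $\Gamma$.
See~\cite[\S7.5, Corollary~7.6.13]{Cisinski}.
\end{enumerate}
In~\cite{vdB}, identity elimination has an extra telescope of parameters. That
form is derived from ours by moving the parameters into the motive with
$\Pi$-types. Its propositional computation rule follows using $\ast$ and
transitivity, and neither of these needs a computation rule for its definition.

The introduction maps are equivalences. Indeed, factor one as $\iota=pw$, with
$w$ an equivalence and $p$ a projection. Eliminating into the types of $p$ one
at a time, and transporting along the computation rules, we obtain a section $s$
of $p$ with $s\iota$ homotopic to $w$. So $s$, and hence $\iota$, is invertible
up to homotopy.

Let $\Sec(\Gamma,A)$ be the space of sections of $\gamma\pi_A$. Combining the
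above with Brown's description of the homotopy category, applied to $S$ and to
its slices, gives:
\begin{enumerate}
\item[(H3)] The functor $\gamma$ inverts only the equivalences, and every map
$\gamma\Delta\to\gamma\Gamma$ is homotopic to one in its image. Every object of
$LS/\gamma\Gamma$ is equivalent to some $\gamma\pi_A$. The components of
$\Sec(\Gamma,A)$ are the terms of $A$ modulo $\approx$. For terms $a$ and $b$,
the object $\gamma\pi_{\Id(a,b)}$ is their equaliser in $LS/\gamma\Gamma$, so
that the space of paths from $a$ to $b$ is $\Sec(\Gamma,\Id(a,b))$.
\end{enumerate}
In particular each context is equivalent to some $\diamond.A$, and each mapping
space of $LS$ has the form $\Sec(\Gamma,A)$.

\begin{Lem}\label{whitehead}
Let $\mathcal K$ be a class of maps of spaces, each surjective on components.
Suppose that the maps on path spaces induced by members of $\mathcal K$ are
again equivalent to members of $\mathcal K$. Then every member of $\mathcal K$
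is an equivalence.
\end{Lem}
\begin{proof}
By induction on $k$, every member of $\mathcal K$ is $k$-connected.
\end{proof}

\begin{Prop}\label{recognition}
Let $\C$ be a finitely complete $\infty$-category. Let $G\colon S\to\C$ preserve
the terminal object and pullbacks of projections, and invert the introduction
maps. Then $G$ induces a left exact functor $\bar G\colon LS\to\C$, which is an
equivalence if and only if
\begin{enumerate}[(a)]
\item for each $A\in\Ty(\Gamma)$, every component of the space of sections of
  $G\pi_A$ contains the image of a term; and
\item $G$ is essentially surjective.
\end{enumerate}
\end{Prop}
\begin{proof}
By Brown's lemma, $G$ inverts all equivalences if it inverts those which are
projections. Since $G$ inverts $i$, we need only consider an equivalence
$\pi_A$. This has a section $a$, and $x\approx a$ in the context
$\Gamma,\,x:A$. As $G\rf$ is invertible, the two maps
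$\Gamma.A.A.\Id_A\to\Gamma.A$ have homotopic images, so $Ga$ is inverse to
$G\pi_A$. Now (H2) gives $\bar G$.

The two conditions are necessary by (H3). Conversely, consider the maps from
$\Sec(\Gamma,A)$ to the space of sections of $G\pi_A$. They are surjective on
components by (a). Since $\bar G$ preserves equalisers, the induced map on paths
from $a$ to $b$ is the corresponding map for $\Id(a,b)$. By
Lemma~\ref{whitehead} they are equivalences. So $\bar G$ is fully faithful, and
by (b) it is an equivalence.
\end{proof}

An interpretation $f\colon M\to N$ is a \emph{weak equivalence} if $Lf$ is an
equivalence, and we write $W$ for the class of these. By (H3) and the
Proposition, $f\in W$ just when, for each context $\Gamma$ of $M$, every type
over $f\Gamma$ is equivalent over $f\Gamma$ to some $fA$, and for each
$A\in\Ty(\Gamma)$, every term of $fA$ is propositionally equal to some $fa$.
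This is the definition used in~\cite{KL}.

\subsection{Dependent products}
Let $\LCC_n$ be the $\infty$-category of small, finitely complete, locally
cartesian closed $(n,1)$-categories, and of functors preserving finite limits
and dependent products. It has finite limits, computed on underlying
$\infty$-categories, since limits and dependent products in a pullback are
formed componentwise. In the presence of the $\eta$-rule, the local cartesian
closure in the next result is due to Kapulkin~\cite{Kap}.

\begin{Prop}\label{lcc}
Application exhibits $\gamma\pi_{\Pi(A,B)}$ as the dependent product of
$\gamma\pi_B$ along $\gamma\pi_A$. The assignment $S\mapsto LS$ defines a
functor $L\colon\Th\to\LCC_n$.
\end{Prop}
\begin{proof}
Put $H(s,t)=\Pi x{:}A.\,\Id(s\cdot x,t\cdot x)$, and define
$\kappa\colon\Id(s,t)\to H(s,t)$ by
$\kappa(\varepsilon)=\lambda x.\,\varepsilon\ast x$. For a variable $h:H(s,t)$,
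the term $\varepsilon=\ext(s,t,\app\,h)$ satisfies
$\kappa(\varepsilon)\cdot x\approx\varepsilon\ast x\approx h\cdot x$, and so
$\kappa(\varepsilon)\approx h$ by another use of $\ext$. Fix $s$ and let $t$
vary. In $LS/\gamma\Gamma$, the telescope $(t,\varepsilon)$ is terminal, and we
have exhibited $(t,h)$ as a retract of it. So both are terminal, and $\kappa$ is
an equivalence between them. It remains one after substituting for $t$.

Now consider the maps $\Sec(\Gamma,\Pi(A,B))\to\Sec(\Gamma.A,B)$ induced by
application. They are surjective on components, since
$\app(\lambda b)\approx b$. Because $\rf(s)\ast x\approx\rf(s\cdot x)$, the
induced map on paths from $s$ to $t$ is the one given by $\ast$. It is therefore
the composite
\[
 \Sec(\Gamma,\Id(s,t))\xrightarrow{\ \kappa\ }\Sec(\Gamma,H(s,t))
 \xrightarrow{\ \app\ }\Sec(\Gamma.A,\Id(s\cdot x,t\cdot x)).
\]
By Lemma~\ref{whitehead}, all these maps are equivalences. Applying this after
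an arbitrary substitution $\Delta\to\Gamma$ gives the universal property of the
dependent product. By (H3), every composable pair in $LS$ is equivalent to one
of the form $(\gamma\pi_B,\gamma\pi_A)$. So $LS$ is locally cartesian closed,
and interpretations induce functors preserving dependent products.

Finally, if $n$ is finite then any two terms of a type of level $k\ge n$ are
propositionally equal. By (H3), the homotopy groups $\pi_k\Sec(\Gamma,A)$ vanish
for $k\ge n$.
\end{proof}

\subsection{Fibrations of theories}
The following is a variant of the notion of fibration in~\cite{KL}.

\begin{Defn}\label{fibdef}
An interpretation $f\colon M\to N$ is a \emph{fibration} if, for each context
$\Gamma$ of $M$ and each $A\in\Ty(\Gamma)$:
\begin{enumerate}[(i)]
\item given terms $a:A$, $b:fA$ and $p:\Id(fa,b)$, there are $\bar b:A$ and
  $\bar p:\Id(a,\bar b)$ with $f\bar b=b$ and $f\bar p=p$;
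\item given $B\in\Ty(f\Gamma)$ and an equivalence
  $w\colon f\Gamma.fA\to f\Gamma.B$ over $f\Gamma$, there are
  $\bar B\in\Ty(\Gamma)$ and an equivalence
  $\bar w\colon\Gamma.A\to\Gamma.\bar B$ over $\Gamma$ with $f\bar B=B$ and
  $f\bar w=w$.
\end{enumerate}
It is a \emph{trivial fibration} if all the maps $\Ty(\Gamma)\to\Ty(f\Gamma)$
and $\Tm(\Gamma,A)\to\Tm(f\Gamma,fA)$ are surjective.
\end{Defn}

Interpretations of a free theory lift along trivial fibrations, one generator at
a time. The small object argument gives a functor $Q$ on $\Th$, with free
values, and a natural trivial fibration $QS\to S$.

\begin{Prop}\label{fibrations}
\leavevmode
\begin{enumerate}[(i)]
\item Fibrations are closed under composition and pullback, and include all maps
  to the terminal theory.
\item $L$ preserves the terminal object and pullbacks of fibrations.
\item The trivial fibrations are exactly the fibrations which lie in $W$.
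\end{enumerate}
\end{Prop}
\begin{proof}
The claims about composites and the terminal theory are immediate. Let
$f\colon M\to N$ be a fibration, let $g\colon N'\to N$ be arbitrary, and put
$P=M\times_NN'$. We apply Proposition~\ref{recognition} to
$G\colon P\to LM\times_{LN}LN'$. By (H3), a section of $G\pi_{(A,A')}$ is
represented by terms $a:A$ and $a':A'$ together with $p:\Id(fa,ga')$. Lift $p$
to $\bar p:\Id(a,\bar b)$. Then $(\bar b,a')$ is a term of $P$, and $\bar p$
connects its image to the given section. Likewise, an object of the pullback is
represented by closed types $A$ and $A'$ together with an equivalence
$fA\to gA'$. Lifting this equivalence gives a closed type of $P$ with equivalent
image. This proves (ii).

In particular, a map of $P$ is an equivalence as soon as both its components
are. So $P\to N'$ inherits both lifting properties from $f$, which completes
(i). For (iii), a fibration in $W$ is surjective on types and terms, since the
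lifting properties correct an approximate preimage to an exact one. Conversely,
a trivial fibration lies in $W$, and so reflects equivalences. The lifting
properties then follow from surjectivity, a map over $\Gamma$ being a term in an
extended context.
\end{proof}

\section{The internal language of a functor: structural aspects}\label{structural}

\subsection{The realisation theorem}
This section and the next are devoted to the following result. When $N$ is
terminal, it provides an internal language for $\C$.

\begin{Thm}\label{realisation}
Let $N$ be a theory and $F\colon\C\to LN$ a morphism of $\LCC_n$. Then there are
a fibration of theories $f\colon M\to N$ and an equivalence
$e\colon LM\to\C$ with $Lf\simeq Fe$.
\end{Thm}

We fix $N$ and $F$. Let $\PP(\C)$ be the $\infty$-category of presheaves of
spaces on $\C$, with Yoneda embedding $y$. Let $\nu\colon LN\to\PP(\C)$ be the
left exact functor $z\mapsto\Map(F-,z)$.

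Let $\widehat N$ be the category of presheaves of sets on $N$, in which we
identify contexts with representables. Types and terms form a map $\Tm\to\Ty$ in
$\widehat N$, as in~\cite{Awodey}. For any presheaf $\Gamma$, we define a type
over $\Gamma$ to be a map $A\colon\Gamma\to\Ty$, and $\Gamma.A$ to be the
pullback of $\Tm$ along it. Since the operations of $N$ commute with
substitution, they extend to these more general contexts. All the rules of $\T$
continue to hold, because equations and invertibility can be checked over
representables.

\subsection{A model category of presheaves}
Suppose that $\E$ is a model category with localisation
$\ell\colon\E\to\PP(\C)$. Following Rezk~\cite{Rezk}, we call a map $q$ of $\E$
\emph{sharp} if $\ell$ preserves every pullback of $q$. Sharp maps are closed
under composition and pullback, and weak equivalences are stable under pullback
along them. Given a functor $\Phi\colon\widehat N\to\E$, a map $X\to\Phi\Gamma$
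and a telescope $\Delta$ over $\Gamma$, we put
\[
  X.\Delta=X\times_{\Phi\Gamma}\Phi(\Gamma.\Delta).
\]

\begin{Prop}\label{presentation}
There are a Grothendieck topos $\E$ with a model structure whose cofibrations
are the monomorphisms, a functor $\ell\colon\E\to\PP(\C)$ exhibiting $\PP(\C)$
as its localisation, and a left exact functor $\Phi\colon\widehat N\to\E$, such
that:
\begin{enumerate}[(i)]
\item $\ell\Phi\Gamma\simeq\nu\gamma\Gamma$, naturally in $\Gamma\in N$;
\item every fibration of $\E$ is sharp;
\item $\Phi\Tm\to\Phi\Ty$ is sharp, and hence so is each $X.A\to X$;
\item if a map $\Gamma.\Delta\to\Gamma.\Delta'$ over $\Gamma\in\widehat N$ pulls
  back to an equivalence of $N$ over each representable, then
  $X.\Delta\to X.\Delta'$ is a weak equivalence for every $X\to\Phi\Gamma$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $\D$ be the comma $\infty$-category of triples
$d=(c\in\C,\ \Gamma\in N,\ Fc\to\gamma\Gamma)$, with projections
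$v\colon\D\to\C$ and $u\colon\D\to N$. The functor $v$ is a cartesian fibration.
So the left adjoint $v_!\colon\PP(\D)\to\PP(\C)$ of $v^*$ is computed by
colimits over the fibres:
$(v_!X)(c)=\operatorname{colim}_{d\in\D_c^\op}X(d)$. Each fibre has a terminal
object, given by $\Gamma=\diamond$, and therefore $v^*$ is fully faithful. Since
$v^*U$ is constant on each fibre and colimits of spaces are universal, we have
\begin{equation}\label{frobenius}
  v_!(X\times_{v^*U}v^*V)\simeq v_!X\times_UV
\end{equation}
for all $X\to v^*U$ and $V\to U$.

Let $\E$ be the topos of simplicial presheaves on the simplicial category
associated to $\D$. Its injective model structure is simplicial, combinatorial
and proper, and presents $\PP(\D)$~\cite[\S\S5.1.1, A.3.3]{HTT}. We give $\E$
the left Bousfield localisation of this structure at the maps inverted by $v_!$.
This is again simplicial, and presents $\PP(\C)$~\cite[\S A.3.7]{HTT}. The
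functor $\ell$ is $\E\to\PP(\D)$ followed by $v_!$. As $N$ is an ordinary
category, $u$ gives a strict functor on the simplicial category, and we let
$\Phi\Gamma$ be the discrete simplicial presheaf $d\mapsto\Gamma(ud)$. Clearly
$\Phi$ is left exact, and $\Phi\Gamma$ presents $u^*\Gamma$.

(i) The space $(v_!u^*\Gamma)(c)$ is the colimit of the sets
$N(\Gamma',\Gamma)$ over all $Fc\to\gamma\Gamma'$. By the co-Yoneda lemma, this
is $\Map(Fc,\gamma\Gamma)$.

(ii) This is the usual argument for locally cartesian localisations;
compare~\cite{GK}. Both model structures are simplicial and they have the same
cofibrations. Hence a fibration of $\E$ is the same as an injective fibration
which, in $\PP(\D)$, is right orthogonal to the maps inverted by $v_!$. Let
$Y\to X$ be one. It is objectwise a Kan fibration, so its strict pullbacks are
pullbacks in $\PP(\D)$. The comparison
\begin{equation}\label{local}
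  Y\longrightarrow X\times_{v^*v_!X}v^*v_!Y
\end{equation}
is inverted by $v_!$, by~\eqref{frobenius}. Its source and target are both right
orthogonal over $X$ to the maps inverted by $v_!$, and so it is an equivalence.
For any $X'\to X$, we therefore have
$X'\times_XY\simeq X'\times_{v^*v_!X}v^*v_!Y$, and~\eqref{frobenius} gives
sharpness.

(iii) A map of discrete simplicial sets is a Kan fibration, so again we may work
in $\PP(\D)$. For $d=(c,\Gamma,Fc\to\gamma\Gamma)$, the formula for mapping
spaces in a comma category reads
$yd\simeq v^*yc\times_{v^*\nu\gamma\Gamma}u^*\Gamma$. So for a telescope
$\Delta$ over $\Gamma$, we obtain from~\eqref{frobenius} and (i) that
\begin{equation}\label{overrep}
  v_!(yd.\Delta)\simeq yc\times_{\nu\gamma\Gamma}\nu\gamma(\Gamma.\Delta),
\end{equation}
naturally in $d$ and in maps of telescopes. A map $yd\to u^*\Ty$ is a type $A$
over $\Gamma$. Since $\nu\gamma$ preserves pullbacks of projections,
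\eqref{overrep} shows that the maps $v_!(yd.A)\to v_!yd$ form a cartesian
natural transformation, indexed by the elements of $u^*\Ty$. Its colimit is
$v_!u^*\Tm\to v_!u^*\Ty$. By descent in
$\PP(\C)$~\cite[Theorem~6.1.3.9]{HTT}, each of these maps is a pullback of the
colimit. Thus $v_!$ preserves the pullback of $u^*\Tm$ along $X\to u^*\Ty$
whenever $X$ is representable. The general case follows, since $v_!$ preserves
colimits and colimits are universal.

(iv) In the same way we may reduce to the case $X=yd$, where the claim follows
from~\eqref{overrep}.
\end{proof}

By (ii), $\E$ is right proper, so that $\E/X$ presents $\PP(\C)/\ell X$ for
every $X$. Every object is cofibrant. Hence each object of $\PP(\C)/\ell X$ is
represented by a fibration over $X$, each of its sections is represented by a
strict section, and trivial fibrations have sections. If $q\colon Y\to X$ is
sharp, then $q^*$ preserves monomorphisms and weak equivalences, and presents
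$(\ell q)^*$. Its right adjoint $q_*$ therefore preserves fibrations and trivial
fibrations, and on fibrations it presents $(\ell q)_*$.

We call a map of $\E$ \emph{$k$-truncated} if its image under $\ell$ is so. A
fibration is \emph{discrete} if its diagonal is also a fibration. Discrete
fibrations are closed under pullback, composition, diagonals, and $q_*$ for
sharp $q$.

\begin{Lem}\label{covering}
Every $0$-truncated fibration $P\to X$ factors as a weak equivalence
$P\to\bar P$ followed by a discrete fibration $\bar P\to X$.
\end{Lem}
\begin{proof}
Since~\eqref{local} is an equivalence, each $P(d)\to X(d)$ is a Kan fibration
with homotopically discrete fibres. Let an $m$-simplex of $\bar P(d)$ be an
$m$-simplex of $X(d)$ together with a component of
$\Delta^m\times_{X(d)}P(d)$. Then $\bar P(d)\to X(d)$ is a covering, and
$P(d)\to\bar P(d)$ is a weak homotopy equivalence. This construction is
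functorial in the Kan fibration and commutes with base change, in particular
with products by simplicial sets. So $\bar P$ is an object of $\E$.

Coverings have unique lifts against anodyne maps. It follows that an objectwise
covering is an injective fibration: the objectwise lifts against an injective
trivial cofibration are compatible with the action of the simplicial hom-sets,
by uniqueness. This applies both to $\bar P\to X$ and to its diagonal. In
$\PP(\D)$, the former is equivalent to $P\to X$, and so is right orthogonal to
the maps inverted by $v_!$. The same then holds for its diagonal. Thus both are
fibrations of $\E$.
\end{proof}

\subsection{A category of glued contexts}
Let $\G$ be the comma category $\E\downarrow\Phi$. We write its objects as
$\bG=(\Gamma,X)$, leaving the map $X\to\Phi\Gamma$ implicit. As an Artin gluing,
$\G$ is a topos. So it is locally cartesian closed, and its finite limits are
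computed componentwise.

Call a fibration of $\E$ \emph{admissible} if it is $(n-1)$-truncated and, in
the extensional case, also discrete. There is no condition if $n=\infty$. A
\emph{pretype} $\bA=(A,Y)$ over $\bG$ is a type $A$ over $\Gamma$ together with
an admissible fibration $Y\to X.A$. We put $\bG.\bA=(\Gamma.A,Y)$. Note that
$Y\to X$ is sharp. Pretypes can be pulled back along maps of $\G$.

A \emph{term} of $\bA$ is a section of $\bG.\bA\to\bG$. Its first component is a
term $a$ of $A$, and we call it a \emph{lift} of $a$. Pulling back $Y$ along the
section $X\to X.A$ induced by $a$ gives a fibration $\Lift(a)\to X$ whose
sections are the lifts of $a$. More generally, maps $X'\to\Lift(a)$ over $X$ are
lifts of $a$ in the context $(\Gamma,X')$.

\subsection{Stability under substitution}\label{universes}
Following~\cite{LW}, we define a \emph{type} over $\bG$ to be a triple
$(\bU,\bA,\chi)$, where $\bA$ is a pretype over an object $\bU$ of $\G$, and
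$\chi\colon\bG\to\bU$. Substitution acts by composition with $\chi$, and so is
strictly functorial. The context extension and the terms of this type are those
of the pretype $\chi^*\bA$. We choose these pullbacks to lie over the chosen
ones in $\widehat N$, so that taking first components strictly preserves
substitution and context extension. We often denote a type by the pretype it
determines over $\bG$.

\begin{Lem}\label{generic}
Consider a finite list of premisses, each asking for a type, or for a term of a
given type, over a given telescope. Suppose that the given types and telescopes
are built from the earlier premisses by operations commuting with substitution.
Then the instances of this list form a coproduct of representable presheaves on
$\G$.
\end{Lem}
\begin{proof}
The empty list is represented by the terminal object. Suppose that $\bV$
represents one summand for the earlier premisses, and let
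$\pi\colon\bV.\bD\to\bV$ be the telescope of the next one. If that premiss is a
term of $\bB$, the corresponding summand is represented by
$\pi_*(\bV.\bD.\bB)$. If it is a type, we obtain one summand for each pair
$(\bU,\bA)$, represented by $\pi_*(\bU\times\bV.\bD)$.
\end{proof}

We call the universal elements of these summands the \emph{generic instances}.
By the Yoneda lemma, an operation commuting with substitution may be defined by
choosing its value arbitrarily at each generic instance. It lies over the
corresponding operation of $\widehat N$, or satisfies an equation with the same
premisses, as soon as it does so at the generic instances. When the value is to
be a type, we give a pretype and take $\chi$ to be the identity. The types
just defined form a proper class; we return to this in~\S\ref{cutting}.

\section{The internal language of a functor: logical aspects}\label{logical}

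We now equip the types of $\G$ with the operations of $\T$, lying strictly over
those of $\widehat N$. At a generic instance over $(\Gamma,X)$, the
$\E$-component of each introduction map will be a trivial cofibration between
objects which are sharp over $X$. Such a map remains a trivial cofibration after
pullback along any $X'\to X$, so the same will hold at every instance.

\subsection{Identity types}\label{idtypes}
Let $\bA=(A,Y)$ be a pretype over $\bG=(\Gamma,X)$. Then
$\bG.\bA.\bA=(\Gamma.A.A,\,Y\times_XY)$. Consider the composite
\[
 \rho\colon\quad Y\longrightarrow Y\times_{X.A}Y\longrightarrow(Y\times_XY).\Id_A.
\]
The first map is the diagonal. The second is the pullback of
$\rf\colon X.A\to X.A.A.\Id_A$ along the fibration
$(Y\times_XY).\Id_A\to X.A.A.\Id_A$, and is a weak equivalence by
Proposition~\ref{presentation}(ii) and (iv). So if $Y\to X.A$ is $k$-truncated,
with $k\ge-1$, then $\rho$ is $(k-1)$-truncated. Also $\rho$ is a split
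monomorphism.

Call $\bA$ \emph{discrete} if the type $A$ and the fibration $Y\to X.A$ are both
discrete. We factor $\rho$ as a trivial cofibration $Y\to P$ followed by a
fibration, in the first of the following ways that applies.
\begin{enumerate}[(1)]
\item If $\bA$ is discrete, then $\rho$ is isomorphic to the diagonal of
  $Y\to X.A$, and so is a discrete fibration. We take $P=Y$.
\item If $\rho$ is $0$-truncated, we take any factorisation and then use
  Lemma~\ref{covering} to make the fibration discrete. The resulting weak
  equivalence $Y\to P$ is a monomorphism, because $\rho$ is one.
\item Otherwise, we take any factorisation.
\end{enumerate}
We define $\Id_{\bA}$ to be the pretype $(\Id_A,P)$, with introduction map
$(\rf,\,Y\to P)$. Its fibration is admissible, since in the extensional case we
are always in case~(1).

\begin{Prop}\label{truncation}
If $\T$ has $n$-reflection, then the types of $\G$ satisfy it. If $\T$ has the
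$n$-truncation axiom, then this operation lifts from $\widehat N$ to $\G$.
\end{Prop}
\begin{proof}
A type of level $k$ has the form $(\bU,\bB,\chi)$, where $\bB$ is obtained from
some pretype by applying the above construction $k$ times. So the first
component of $\bB$ has level $k$, and for $k\le n+1$ its fibration is
$(n-1-k)$-truncated. For $k=n+1$ this is a trivial fibration, so every term of
the first component has a lift. This deals with the truncation axiom.

Now assume reflection, and let $k=n-1$. The first component of $\bB$ is
discrete, by reflection in $N$. Its fibration is discrete as well: by
admissibility if $n=1$, and because it arises from case~(1) or~(2) if $n>1$. So
$\Id_{\bB}$ is formed by case~(1). Its introduction map is therefore invertible,
and so is every pullback of it.
\end{proof}

The next lemma is what allows us to lift propositional computation rules.

\begin{Lem}\label{transport}
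Let $\bA$ be a type over $(\Gamma,X)$. Let $a,b:A$ and $p:\Id(a,b)$ be terms in
$\widehat N$, and let $\mathbf a$ be a lift of $a$. Then the pairs consisting of
a lift $\mathbf b$ of $b$ and a lift of $p$ to $\Id(\mathbf a,\mathbf b)$ are
classified by a trivial fibration $\Lift(b,p)\to X$, and the forgetful map
$\Lift(b,p)\to\Lift(b)$ is a fibration. The same holds with the roles of $a$ and
$b$ exchanged.
\end{Lem}
\begin{proof}
The maps $\Lift(b,p)\to\Lift(b)\to X$ are obtained by pulling back the
fibrations
\[
  P\longrightarrow(Y\times_XY).\Id_A\longrightarrow Y\times_{X.A}X.A.A.\Id_A
\]
along $(\mathbf a,b,p)$, where the last fibre product uses the first endpoint.
Composing these two fibrations with the weak equivalence $Y\to P$ gives a
pullback of $\rf\colon X.A\to X.A.A.\Id_A$ along a fibration, which is a weak
equivalence. So their composite is a trivial fibration. The other case is
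symmetric.
\end{proof}

\subsection{Unit types and sum types}
Let $\bA=(A,Y)$ be a type over $(\Gamma,X)$, and $\bB=(B,Z)$ a type over
$\bG.\bA$. Consider the maps
\[
  X\xrightarrow{\ \star\ }X.\one\qquad\text{and}\qquad
  Z\to Y.B\to X.A.B\xrightarrow{\ i\ }X.\Sigma(A,B).
\]
The unlabelled maps are admissible fibrations, and the labelled ones are weak
equivalences by Proposition~\ref{presentation}(iv). We factor each of the two
displayed maps as a trivial cofibration followed by a fibration, which is then
$(n-1)$-truncated. The fibration defines the pretype $\one$, respectively
$\Sigma(\bA,\bB)$, and the trivial cofibration defines its introduction map. If
the type former is strong, as it is in the extensional case, then the displayed
map is already an admissible fibration. We then take the trivial cofibration to
be the identity, so that the $\eta$-rule holds.

\subsection{Elimination and computation rules}\label{elimination}
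We treat the three eliminators together. Let
$\boldsymbol\iota\colon(\Theta,V)\to(\Theta',V')$ be a map of $\G$, with first
component $\iota$, such that $V\to V'$ is a trivial cofibration. Let $(C,Z)$ be
a type over its codomain, and let $\mathbf d$ be a term of
$\boldsymbol\iota^*(C,Z)$, lying over $d$. We are given the term $\mathrm E_d$
of $C$ in $\widehat N$, and must lift it.

If $\iota^*\mathrm E_d=d$, then the square
\[
\begin{CD}
 V @>{\mathbf d}>> Z\\
 @VVV @VVV\\
 V' @>>{\mathrm E_d}> V'.C
\end{CD}
\]
commutes, and a diagonal filler is a lift of $\mathrm E_d$ whose restriction
along $\boldsymbol\iota$ is $\mathbf d$. In the weak case we are given instead a
term $\beta:\Id(\iota^*\mathrm E_d,d)$. Lemma~\ref{transport} provides a lift
$\mathbf d'$ of $\iota^*\mathrm E_d$, and a lift of $\beta$ to
$\Id(\mathbf d',\mathbf d)$. Filling the square with $\mathbf d'$ in place of
$\mathbf d$ gives the eliminator, and the lift of $\beta$ witnesses its
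computation rule.

\subsection{Product types}\label{products}
With $\bA$ and $\bB$ as above, put $X'=X.\Pi(A,B)$. Let
$q'\colon X'\times_XY\to X'$ be the pullback of the sharp map $q\colon Y\to X$.
Application in $\widehat N$ gives a map $\mathrm{ev}\colon X'\times_XY\to Y.B$.
We define $\Pi(\bA,\bB)$ to be $\Pi(A,B)$ together with the fibration
\begin{equation}\label{pi}
  q'_*(\mathrm{ev}^*Z)\longrightarrow X'.
\end{equation}
This is admissible, since $(\ell q')_*$ preserves truncated objects and $q'_*$
preserves discrete fibrations. By the Beck--Chevalley condition in $\E$, the
same formula describes the product at every instance, up to canonical
isomorphism. It also gives, for each term $s$ of $\Pi(A,B)$, an isomorphism
\begin{equation}\label{liftpi}
  \Lift(s)\cong q_*\Lift(s\cdot x)
\end{equation}
compatible with substitution. So lifts of $s$ correspond bijectively to lifts of
$\app(s)$, and this defines application.

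For abstraction, let $\mathbf b$ be a term of $\bB$ lying over $b$. If
$\app(\lambda b)=b$, then $\mathbf b$ corresponds under~\eqref{liftpi} to a lift
of $\lambda b$, and the computation rule holds. If moreover $\app$ is bijective
in $\widehat N$, then~\eqref{liftpi} shows that it is bijective in $\G$. In the
weak case, Lemma~\ref{transport} applied to $\mathbf b$ lifts both
$\app(\lambda b)$ and the given term of $\Id(\app(\lambda b),b)$. The first of
these lifts corresponds to a lift of $\lambda b$, and the second witnesses its
computation rule.

\subsection{Function extensionality}\label{extsec}
Suppose given premisses $\mathbf s,\mathbf t,\mathbf p$ for~\eqref{funext},
lying over $s,t,p$. In $\widehat N$ we have the terms
\[
 \varepsilon=\ext(s,t,p),\qquad h=\varepsilon\ast x,\qquad
 \beta=\mathsf{extapp}(s,t,p,x):\Id(h,p),
\]
the last two in the context $\Gamma.A$. We must lift $\varepsilon$ and $\beta$.

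First fix only $\mathbf s$. By Lemma~\ref{transport} and~\eqref{liftpi}, the
objects $\Lift(t,\varepsilon)$ and $q_*\Lift(t\cdot x,h)$ are trivially fibrant
over $X$ and fibrant over $\Lift(t)$. The operation $\ast$ is already defined in
$\G$, and commutes with substitution. So it induces a map
$\Lift(t,\varepsilon)\to q_*\Lift(t\cdot x,h)$ over $\Lift(t)$, which is
necessarily a weak equivalence. Pulling back along $\mathbf t$, we obtain a weak
equivalence $\Lift(\varepsilon)\to q_*\Lift(h)$.

Next apply Lemma~\ref{transport} to the endpoint $\mathbf p$ of $\beta$. It
shows that $q_*\Lift(h,\beta)$ is trivially fibrant over $X$ and fibrant over
$q_*\Lift(h)$. Hence
\[
  \Lift(\varepsilon)\times_{q_*\Lift(h)}q_*\Lift(h,\beta)
\]
is fibrant over $X$, and its second projection is a weak equivalence. It is
therefore trivially fibrant over $X$. A section of it is precisely a lift
$\boldsymbol\varepsilon$ of $\varepsilon$ together with a lift of $\beta$ to
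$\Id(\boldsymbol\varepsilon\ast x,\mathbf p)$. This completes the lifting of the
rules of $\T$.

\subsection{The internal language}\label{cutting}
It remains to select the part of $\G$ which corresponds to $\C$. Let $\HH$ be
the comma $\infty$-category of triples $(Z\in\PP(\C),\ z\in LN,\ Z\to\nu z)$.
Its finite limits are computed componentwise. Define $j\colon\C\to\HH$ by
$jc=(yc,\,Fc,\,yc\to\nu Fc)$. The Yoneda lemma gives
\begin{equation}\label{yoneda}
  \Map_{\HH}\big(jc,(Z,z)\big)\simeq Z(c).
\end{equation}
So $j$ is fully faithful, and it is left exact because $y$ and $F$ are.

By Proposition~\ref{presentation}(i), an object $\bG=(\Gamma,X)$ with
$\Gamma\in N$ has an image $|\bG|=(\ell X,\gamma\Gamma)$ in $\HH$. The functor
$|{-}|$ preserves the terminal object and inverts the introduction maps. By
sharpness, it also preserves pullbacks of the maps $\bG.\bA\to\bG$. Call $\bG$
\emph{good} if $|\bG|$ lies in the essential image of $j$, and call a type $\bA$
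over a good $\bG$ good if $\bG.\bA$ is.

\begin{Prop}\label{good}
Good types are closed under substitution along maps between good objects, and
under the four type formers.
\end{Prop}
\begin{proof}
For substitution, this holds because $j$ is fully faithful and left exact. For
$\one$, $\Sigma$ and $\Id$, it then holds because $|{-}|$ inverts the
introduction maps.

For products, write $|\bG.\bA.\bB|\to|\bG.\bA|\to|\bG|$ as the image under $j$
of $b\to a\to c$, and put $K=|\bG.\Pi(\bA,\bB)|$. Application is a map
$K\times_{jc}ja\to jb$ over $ja$. For each $c'\to c$, it induces the top row of
a commutative square
\[
\begin{CD}
 \Map_{/jc}(jc',K) @>>> \Map_{/ja}\big(j(c'\times_ca),\,jb\big)\\
 @VVV @VVV\\
 \Map_{/Fc}\big(Fc',\gamma(\Gamma.\Pi(A,B))\big) @>>>
 \Map_{/Fa}\big(F(c'\times_ca),\,Fb\big).
\end{CD}
\]
The bottom row is an equivalence, by Proposition~\ref{lcc} and the left
exactness of $F$. In the notation of~\S\ref{products}, a point of the bottom
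left corner is a map $yc'\to\ell X'$ over $yc$. The fibre above it is the space
of lifts of this map through the image of~\eqref{pi}. The corresponding fibre on
the right is the space of lifts of
$y(c'\times_ca)\to\ell(X'\times_XY)$ through $\ell(\mathrm{ev}^*Z)$. These
agree, because $q'_*$ presents $(\ell q')_*$ and $y(c'\times_ca)$ is the
pullback of $yc'$ along $\ell q'$. So the top row is an equivalence.

The evaluation map of the dependent product $\Pi_ab$ in $\C$ therefore
corresponds to a map $j(\Pi_ab)\to K$ over $jc$, which induces an equivalence on
maps out of every $jc'$. By~\eqref{yoneda}, its component in $\PP(\C)$ is
invertible. Its component in $LN$ is the comparison
$F(\Pi_ab)\to\Pi_{Fa}Fb$, which is invertible because $F$ preserves dependent
products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realisation}]
Let $M$ have as contexts the finite telescopes of good types over the terminal
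object of $\G$, and as morphisms all maps in $\G$ between the resulting objects.
By Proposition~\ref{good} it supports the rules of $\T$, and taking first
components gives a strict interpretation $f\colon M\to N$.

We check that $f$ is a fibration. Condition (i) of Definition~\ref{fibdef} is
Lemma~\ref{transport}. For (ii), let $(A,Y)$ be a good type over $(\Gamma,X)$,
and let $w\colon\Gamma.A\to\Gamma.B$ be an equivalence over $\Gamma$. The
induced map $X.A\to X.B$ is a weak equivalence. Factor $Y\to X.A\to X.B$ as a
weak equivalence $Y\to Y'$ followed by a fibration; in the extensional case $w$
is invertible, and we take $Y'=Y$. Then $(B,Y')$ is a pretype, and $|{-}|$
inverts $\bar w=(w,\,Y\to Y')$. So $(B,Y')$ defines a good type. It will follow
from the last paragraph of this proof that $\bar w$ is an equivalence of $M$.

Next let $c\in\C$. Choose a closed type $A$ of $N$ with
$\gamma(\diamond.A)\simeq Fc$, and represent $yc\to\nu Fc$ by a fibration
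$Y\to\Phi(\diamond.A)$. It is $(n-1)$-truncated, since $yc$ and $\nu Fc$ are. In
the extensional case we make it discrete by Lemma~\ref{covering}. This gives a
good closed type with image $jc$.

As it stands, $M$ is locally small but large. We replace it by a small
subtheory, still with all terms of each of its types, as follows. Start from one
closed type as above for each $c$. Close this set under substitution, under the
type formers, and under a choice of $(B,Y')$ for each $(A,Y)$ and $w$. Each step
adds only a set of types, and the process terminates after $\omega$ steps.

Finally, write $|{-}|\simeq jG$ with $G\colon M\to\C$, so that
$FG\simeq\gamma f$. We apply Proposition~\ref{recognition} to $G$. Condition (b)
has just been arranged. For (a), take a section of $|\bG.\bA|\to|\bG|$. By (H3),
we may assume that its component in $LN$ is the image of a term $a$ of $N$. Its
remaining data is then a section of $\ell\Lift(a)\to\ell X$. This is represented
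by a strict section, that is, by a lift of $a$. So $G$ induces the required
equivalence $e\colon LM\to\C$. In particular, a map of $M$ inverted by $|{-}|$
is an equivalence, as was needed for $\bar w$.
\end{proof}

\section{Functorial aspects}\label{functorial}

Theorem~\ref{realisation} is a form of the approximation property
of~\cite[\S7.6]{Cisinski}. We cannot quote the approximation theorem, because we
have not shown that $\Th$ has path objects. Instead we compute mapping spaces by
resolutions, in the manner of~\cite{DK}, but without degeneracies.

\subsection{Resolutions}
\begin{Lem}\label{lifting}
Let $f\colon P\to N$ be a fibration, and let $g\colon M\to N$ be an
interpretation with $M$ free. Then every component of the space of lifts of $Lg$
along $Lf$ contains $Lh$ for some $h\colon M\to P$ with $fh=g$.
\end{Lem}
\begin{proof}
By Proposition~\ref{fibrations} we may pull back along $g$, and so assume that
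$g$ is the identity. We are then given a section $\sigma\colon LM\to LP$ of
$Lf$. Theorem~\ref{realisation} provides a fibration $k\colon R\to P$ and an
equivalence $e$ with $Lk\simeq\sigma e$. So $fk$ is a fibration and a weak
equivalence, and it has a section $s$ because $M$ is free. Put $h=ks$. In
$\LCC_n/LM$ we have $Lh\simeq\sigma\circ e\circ Ls$, and $e\circ Ls$ is an
endomorphism of the terminal object. Hence $Lh\simeq\sigma$ in this slice.
\end{proof}

For a semisimplicial theory $N_\bullet$ and a finite semisimplicial set $K$, let
$N^K$ be the limit of the $N_m$ over the simplices of $K$. A \emph{resolution}
of $N$ is a semisimplicial theory with $N_0=N$ such that each
$N_m\to N^{\partial\Delta^m}$ is a fibration, together with a cone of
equivalences $LN\to LN_\bullet$ in $\LCC_n$ which is the identity in degree $0$.

Attaching an $m$-simplex to $K$ changes $N^K$ by a pullback of
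$N_m\to N^{\partial\Delta^m}$. So by Proposition~\ref{fibrations} and induction,
each inclusion $K\subseteq K'$ induces a fibration $N^{K'}\to N^K$, and $L$
preserves the limit defining $N^K$. Thus
\begin{equation}\label{power}
  L(N^K)\simeq(LN)^{|K|},
\end{equation}
naturally in $K$. For $K$ of dimension less than $m$, this uses only the part of
the resolution in degrees less than $m$.

\begin{Lem}\label{resolutions}
Every theory $N$ has a resolution in which $N_m$ is free for all $m>0$.
\end{Lem}
\begin{proof}
We construct a semisimplicial object of the comma $\infty$-category
$LN\downarrow L$ by induction on the degree. To extend it to degree $m$ is to
give an object with a map to the $m$th matching object~\cite[\S A.2.9]{HTT}.
Since $L$ preserves the limit $N^{\partial\Delta^m}$, this matching object
exists, and is a morphism $LN\to L(N^{\partial\Delta^m})$ of $\LCC_n$. Apply
Theorem~\ref{realisation} to it, obtaining a fibration
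$M\to N^{\partial\Delta^m}$, and put $N_m=QM$.
\end{proof}

\begin{Prop}\label{mapping}
Let $N_\bullet$ be a resolution of $N$, and let $M$ be free. Then $L$ induces an
equivalence of spaces
\[
  \theta\colon|\Hom(M,N_\bullet)|\longrightarrow\Map_{\LCC_n}(LM,LN),
\]
naturally in $M$.
\end{Prop}
\begin{proof}
Put $X=\Hom(M,N_\bullet)$. The map $\theta$ comes from
$X_m\to\Map(LM,LN_m)\simeq\Map(LM,LN)$. A semisimplicial map $K\to X$ is an
interpretation $g\colon M\to N^K$, and under~\eqref{power} the functor $Lg$
corresponds to the composite $|K|\to|X|\to\Map(LM,LN)$.

For a horn $\Lambda\subset\Delta^m$, the fibration $N_m\to N^\Lambda$ is a weak
equivalence by~\eqref{power}, and so is trivial. Hence $X$ satisfies the Kan
condition. By a theorem of Rourke and Sanderson~\cite{RS} (see
also~\cite{McClure}), a semisimplicial set with this property underlies a Kan
complex. It follows that every map $|\partial\Delta^m|\to|X|$ is homotopic to
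one induced by some $g\colon M\to N^{\partial\Delta^m}$. An extension to
$|\Delta^m|$ of its composite with $\theta$ is a lift of $Lg$ to $LN_m$. By
Lemma~\ref{lifting}, this extension is homotopic, relative to the boundary, to
the image of an $m$-simplex of $X$ with boundary $g$. As this holds for all
$m\ge0$, the map $\theta$ is an equivalence.
\end{proof}

\subsection{The equivalence}
\begin{Thm}\label{main}
Let $1\le n\le\infty$, and let $\T$ be any calculus of dimension $n$. Then $L$
induces an equivalence of $\infty$-categories
\[
  \Th(\T)[W^{-1}]\simeq\LCC_n.
\]
\end{Thm}
\begin{proof}
Using $Q$, we may replace $\Th$ by its full subcategory of free theories without
changing the localisation. Let $\delta$ be the localisation functor of this
subcategory, and write $L\simeq\bar L\delta$. The functor $\bar L$ is
essentially surjective, by Theorem~\ref{realisation} with $N$ terminal.

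Let $N$ be free, and choose a resolution of it by free theories. Consider the
presheaf of spaces $H=\operatorname{colim}_m\Hom(-,N_m)$ on free theories. By
Proposition~\ref{mapping}, we have $H\simeq\delta^*\Map(\bar L-,LN)$. As
$\delta^*$ is fully faithful, this gives $\delta_!H\simeq\Map(\bar L-,LN)$. On
the other hand, $\delta_!H$ is the colimit of the representables
$\Map(-,\delta N_m)$. Every map in this diagram is invertible, and the
semisimplex category is weakly contractible. So the colimit is
$\Map(-,\delta N)$. The resulting equivalence
$\Map(-,\delta N)\simeq\Map(\bar L-,LN)$ sends the identity to the identity, and
is therefore the action of $\bar L$ on mapping spaces.
\end{proof}

\begin{Rk}
Kapulkin and Lumsdaine~\cite{KL} use strong products, and replace
$\mathsf{extapp}$ by a witness for $\ext(s,s,[x]\,\rf(s\cdot x))\approx\rf(s)$.
The Theorem holds for their rules too. The map $\kappa$ of
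Proposition~\ref{lcc} is again an equivalence~\cite[\S4.9]{HoTT}, and the only
other change is in~\S\ref{extsec}. Their two operations form a weak eliminator,
with motive $\Id(s,t)$, for the map
$s\mapsto(s,s,\lambda x.\,\rf(s\cdot x))$ into the telescope
$(s,\,t,\,h:H(s,t))$. By~\S\ref{elimination}, it suffices that the
$\E$-component of this map be a trivial cofibration. It is a section of the map
forgetting $t$ and $h$. That map first forgets their lifts, which gives a
trivial fibration by Lemma~\ref{transport} and~\eqref{liftpi}, and then forgets
$t$ and $h$ themselves, which gives a weak equivalence by
Proposition~\ref{presentation}(iv).
\end{Rk}

\subsection{Conservativity}
For calculi of the same dimension, write $\T\le\T'$ if each type former is at
least as strong in $\T'$ as in $\T$, and $\T'$ has reflection whenever $\T$
does. There is then a forgetful functor $U\colon\Th(\T')\to\Th(\T)$, which
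supplies the missing witnesses by reflexivity. It preserves limits and filtered
colimits, and so has a left adjoint $S\mapsto S'$. If $S$ is free, then $S'$ is
the free theory over $\T'$ with the same generators.

\begin{Thm}\label{conservative}
Let $\T\le\T'$, and let $S$ be a free theory over $\T$. Then the unit
$\eta\colon S\to US'$ is a weak equivalence. Thus, in any context of $S$, every
type of $S'$ is equivalent to a type of $S$, and every term of $S'$ whose type
comes from $S$ is propositionally equal to a term of $S$. In particular, a type
of $S$ is inhabited in $S'$ only if it is inhabited in $S$.
\end{Thm}
\begin{proof}
The functor $U$ commutes with $L$, and preserves limits and fibrations. So if
$N_\bullet$ is a resolution of a theory $N$ over $\T'$, then $UN_\bullet$ is a
resolution of $UN$. By adjointness,
$\Hom(S',N_\bullet)\cong\Hom(S,UN_\bullet)$. Applying
Proposition~\ref{mapping} in both calculi, we see that composition with $L\eta$
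is an equivalence $\Map(LS',LN)\to\Map(LS,LN)$. Every object of $\LCC_n$ is
equivalent to some $LN$, and so $L\eta$ is an equivalence by the Yoneda lemma.
\end{proof}

\begin{Rk}
Freeness cannot be dropped. Let $\T'=\ML_2$, and let $\T$ have the
$2$-truncation axiom in place of reflection. Take the groupoid model~\cite{HS}
on hereditarily finite groupoids, and replace each identity type by its product
with the contractible groupoid $I$ on two objects $0$ and $1$. Reflexivity,
function extensionality and the truncation axiom take the value $0$ in the new
factor, and the eliminator is extended by transport along $0\to1$. This gives a
theory $S$ over $\T$ in which $\Id_\one(\star,\star)\cong I$. Let $\alpha$ be a
term of $\Id(0,1)$, and let $g$ be the functor from $I$ to the group
$\mathbb Z/2$ sending $0\to1$ to the generator. Then $g(0)=g(1)$, and the loop
obtained by applying $g$ to $\alpha$ is not propositionally trivial in $S$. In
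$S'$ it is trivial, because reflection makes $\alpha$ a reflexivity term.
\end{Rk}

\subsection{The two-dimensional case}
We finish by relating Theorem~\ref{main} to the models of~\cite{Garner}. To a
theory $S$ over $\ML_2$, Garner assigns a model whose base is a locally
groupoidal $2$-category $\mathfrak C_S$ of contexts, substitutions and identity
proofs. We regard such $2$-categories as $(2,1)$-categories through their
nerves, so that limits and dependent products are meant in the bicategorical
sense.

\begin{Cor}
For every theory $S$ over $\ML_2$ we have $LS\simeq\mathfrak C_S$. A small
locally groupoidal $2$-category is biequivalent to some $\mathfrak C_S$ if and
only if it is finitely complete and locally cartesian closed. The assignment
$S\mapsto\mathfrak C_S$ exhibits the $(3,1)$-category $\LCC_2$ as the
localisation of the category of theories and strict interpretations at the
interpretations inducing biequivalences.
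\end{Cor}
\begin{proof}
By~\cite[\S\S3.3--3.4]{Garner}, the empty context is $2$-terminal in
$\mathfrak C_S$, dependent projections are isofibrations, and their pullbacks
are $2$-pullbacks. These pullbacks are therefore bipullbacks. Equivalences of
$S$ are equivalences in $\mathfrak C_S$, and every map factors as an equivalence
followed by a projection. So $\mathfrak C_S$ is finitely complete, and
Proposition~\ref{recognition} applies to the inclusion $S\to\mathfrak C_S$.
Condition (b) is trivial. Condition (a) holds because every pseudo-section of an
isofibration is isomorphic, as a pseudo-section, to a strict one. This proves
the first claim, naturally in $S$, and the others follow from
Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL} J.~Avigad, K.~Kapulkin and P.~L.~Lumsdaine, Homotopy limits in type theory, \emph{Math. Structures Comput. Sci.} 25 (2015).

\bibitem{Awodey} S.~Awodey, Natural models of homotopy type theory, \emph{Math. Structures Comput. Sci.} 28 (2018).

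\bibitem{AHW} S.~Awodey, P.~Hofstra and M.~A.~Warren, Martin-L\"of complexes, \emph{Ann. Pure Appl. Logic} 164 (2013).

\bibitem{vdB} B.~van den Berg, Path categories and propositional identity types, \emph{ACM Trans. Comput. Log.} 19 (2018); arXiv:1604.06001.

\bibitem{Boc1} R.~Bocquet, Coherence of strict equalities in dependent type theories, arXiv:2010.14166.

\bibitem{Boc2} R.~Bocquet, Towards coherence theorems for equational extensions of type theories, arXiv:2304.10343.

\bibitem{Brown} K.~S.~Brown, Abstract homotopy theory and generalized sheaf cohomology, \emph{Trans. Amer. Math. Soc.} 186 (1973).

\bibitem{Cartmell} J.~Cartmell, Generalised algebraic theories and contextual categories, \emph{Ann. Pure Appl. Logic} 32 (1986).

\bibitem{Cherradi} E.~M.~Cherradi, Internal languages of locally cartesian closed $(\infty,1)$-categories, arXiv:2509.03371.

\bibitem{Cisinski} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

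\bibitem{CD} P.~Clairambault and P.~Dybjer, The biequivalence of locally cartesian closed categories and Martin-L\"of type theories, \emph{Math. Structures Comput. Sci.} 24 (2014).

\bibitem{DK} W.~G.~Dwyer and D.~M.~Kan, Function complexes in homotopical algebra, \emph{Topology} 19 (1980).

\bibitem{Garner} R.~Garner, Two-dimensional models of type theory, \emph{Math. Structures Comput. Sci.} 19 (2009); arXiv:0808.2122.

\bibitem{GK} D.~Gepner and J.~Kock, Univalence in locally cartesian closed $\infty$-categories, \emph{Forum Math.} 29 (2017).

\bibitem{HofLCC} M.~Hofmann, On the interpretation of type theory in locally cartesian closed categories, in \emph{Computer Science Logic 1994}, LNCS 933, Springer, 1995.

\bibitem{HofCons} M.~Hofmann, Conservativity of equality reflection over intensional type theory, in \emph{Types for Proofs and Programs 1995}, LNCS 1158, Springer, 1996.

\bibitem{HS} M.~Hofmann and T.~Streicher, The groupoid interpretation of type theory, in \emph{Twenty-five years of constructive type theory}, Oxford University Press, 1998.

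\bibitem{Kap} K.~Kapulkin, Locally cartesian closed quasi-categories from type theory, \emph{J. Topol.} 10 (2017).

\bibitem{KLi} K.~Kapulkin and Y.~Li, Extensional concepts in intensional type theory, revisited, arXiv:2310.05706.

\bibitem{KL} K.~Kapulkin and P.~L.~Lumsdaine, The homotopy theory of type theories, \emph{Adv. Math.} 337 (2018).

\bibitem{KS} K.~Kapulkin and K.~Szumi{\l}o, Internal languages of finitely complete $(\infty,1)$-categories, \emph{Selecta Math.} 25 (2019).

\bibitem{Lafont} Y.~Lafont, \emph{Logiques, cat\'egories et machines}, thesis, Universit\'e Paris 7, 1988.

\bibitem{LW} P.~L.~Lumsdaine and M.~A.~Warren, The local universes model: an overlooked coherence construction for dependent type theories, \emph{ACM Trans. Comput. Log.} 16 (2015).

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem{Mar} Y.~Maruyama, Homotopy type theory and elementary $\infty$-toposes: proof of the internal language conjecture, arXiv:2612.00624.

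\bibitem{McClure} J.~E.~McClure, On semisimplicial sets satisfying the Kan condition, \emph{Homology Homotopy Appl.} 15 (2013).

\bibitem{NU} H.~K.~Nguyen and T.~Uemura, $\infty$-type theories, arXiv:2205.00798.

\bibitem{Pet} M.~Petrowitsch, Homotopy type theory as the internal language of elementary $\infty$-toposes, arXiv:2612.10708.

\bibitem{Rezk} C.~Rezk, Fibrations and homotopy colimits of simplicial sheaves, arXiv:math/9811038.

\bibitem{RS} C.~P.~Rourke and B.~J.~Sanderson, $\Delta$-sets I: homotopy theory, \emph{Quart. J. Math. Oxford} 22 (1971).

\bibitem{Seely} R.~A.~G.~Seely, Locally cartesian closed categories and type theory, \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984).

\bibitem{Shulman} M.~Shulman, Univalence for inverse diagrams and homotopy canonicity, \emph{Math. Structures Comput. Sci.} 25 (2015).

\bibitem{Spa} M.~Spadetto, Relating homotopy equivalences to conservativity in dependent type theories with computation axioms, arXiv:2303.05623.

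\bibitem{HoTT} The Univalent Foundations Program, \emph{Homotopy type theory: univalent foundations of mathematics}, Institute for Advanced Study, 2013.

\end{thebibliography}
\end{document}
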